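# Brambles of Optimal Order for Every Congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bramble is a family of pairwise touching connected subgraphs of a graph. Its *order* is the least number of vertices that meet all its elements, and its *congestion* is the largest number of elements sharing a vertex. Hatzel, Komosa, Pilipczuk and Sorge proved that treewidth $k$ forces a bramble of congestion $2$ and order $\sqrt k/\mathrm{polylog}\,k$, and a bramble of size $2^{k^{2\delta}\mathrm{polylog}\,k}$ and order $k^{1/2+\delta}/\mathrm{polylog}\,k$.

We determine the whole trade-off up to a constant factor. For all $k\ge1$ and $c\ge 2$, the largest order of a bramble of congestion at most $c$ that treewidth $k$ guarantees is
$$\Theta\big(\min\{k,\sqrt{k\log c}\,\}\big).$$
This gives the optimal form of both earlier bounds. In particular, treewidth $k$ forces a bramble of order $\Omega(k)$ with $2^{O(k)}$ elements, however many vertices the graph has.

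## 1 Introduction

Two subgraphs of a graph *touch* if they share a vertex or are joined by an edge, and a *bramble* is a family of pairwise touching connected subgraphs. Its *size* is the number of its elements, its *order* is the least size of a vertex set meeting every element, and its *congestion* is the largest number of elements with a common vertex. Brambles certify large treewidth: by a theorem of Seymour and Thomas [18], a graph has treewidth at least $k$ exactly when it has a bramble of order at least $k+1$.

Such a certificate can be very large. Grohe and Marx [8] showed that in a bounded-degree expander of treewidth $k$, order $k^{1/2+\delta}$ requires exponential size. They also found, in every $n$-vertex graph of treewidth $k$, a bramble of order $\Omega(\sqrt k/\log^2k)$ and size $O(k^{3/2}\log n)$. Reed and Wood [17] obtained order $\Omega(t)$ and congestion $2$ from treewidth $O(t^4\sqrt{\log t})$. Grids show that congestion $1$ is not attainable.

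The closest earlier work is that of Hatzel, Komosa, Pilipczuk and Sorge [9]. They proved that, for some polynomial $p$, every graph of treewidth $k$ contains

- a bramble of congestion $2$ and order $\sqrt k/p(\log k)$, and
- for each constant $\delta\in(0,\frac12]$, a bramble of order $k^{1/2+\delta}/p(\log k)$ and size at most $2^{k^{2\delta}p(\log k)}$.

A recent paper on the directed problem [1] lists the first bound as the best one known.

We show how the attainable order depends on the congestion, over the entire range and with no logarithmic loss.

**Theorem 1.** *There is $\varepsilon>0$ such that, for all integers $k\ge1$ and $c\ge2$, every graph of treewidth at least $k$ contains a bramble of congestion at most $c$ and order at least*
$$\varepsilon\min\{k,\sqrt{k\log c}\,\}.$$
*Conversely, for every $k$ there is a graph $G_k$ of treewidth $k$ in which, for every $c\ge 2$, all brambles of congestion at most $c$ have order $O(\min\{k,\sqrt{k\log c}\,\})$.*

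The same question for size is answered as a consequence.

**Theorem 2.** *For all integers $1\le q\le\varepsilon k$, every graph of treewidth at least $k$ contains a bramble of order $q$ and size at most $2q\cdot2^{O(q^2/k)}$. In $G_k$, every bramble of order $q$ has size at least $\frac q2\cdot 2^{\Omega(q^2/k)}$.*

For example, order $\Omega(k^{1/2+\delta})$ is attained with size $2^{O(k^{2\delta})}$ for each fixed $\delta\in(0,\frac12]$.

As in [9] and in earlier work of Chekuri and Chuzhoy [3], we play the cut-matching game of Khandekar, Rao and Vazirani [12] and embed each round in its own subgraph. The path-of-sets systems [4] used there lose a factor $\mathrm{polylog}\,k$ before the game starts. We instead embed a game whose loss in round $t$ depends on $t$ alone.

The first round provides a matching with $\Omega(k)$ edges. Later rounds gather its ends into connected pieces of doubling size, so ever fewer vertices need to stay in play. From the pieces we form $g$ groups of $r$ connected sets, where $r\approx\log c$ and $g^2r\approx k$, such that any majority of one group touches any majority of another. Connected majorities are the elements of the bramble, and hitting them all takes $\Omega(gr)=\Omega(\sqrt{kr})$ vertices.

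Section 2 collects the tools. Section 3 embeds the game and Section 4 gives the strategy. The brambles are built in Section 5, and Section 6 proves the converse bounds and Theorem 2.

## 2 Preliminaries

### 2.1 Notation and basic definitions

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Implicit constants are absolute, and *disjoint* means vertex-disjoint.

A set $W\subseteq V(G)$ is *well-linked* if for all $A,B\subseteq W$ with $|A|=|B|$ there are $|A|$ disjoint paths from $A$ to $B$. One-vertex paths are allowed. Adding $W\setminus(A\cup B)$ to both $A$ and $B$ shows that the paths can be chosen to meet $W$ only in their ends.

**Lemma 3** (Reed [16]). *A graph of treewidth at least $k$ has a well-linked set of size $k$. A graph with a well-linked set of size $k$ has treewidth at least $k/4-1$.*

A *2-model* of a graph $H$ in $G$ assigns a connected subgraph $\phi(u)\subseteq G$ to each $u\in V(H)$, so that adjacent vertices get touching subgraphs and each vertex of $G$ lies in $\phi(u)$ for at most two vertices $u$. For $Z\subseteq V(H)$, let $\phi(Z)$ be the subgraph of $G$ induced by the vertices of all $\phi(u)$ with $u\in Z$. It is connected if $Z$ is.

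### 2.2 Separators

The following lemma is standard.

**Lemma 4.** *Let $F$ have treewidth less than $K$, let $Y\subseteq V(F)$, and let $p\ge 1$ be an integer. There is a set $S$ with $|S|\le pK$ such that $V(F)\setminus S$ splits into at most $2p$ pairwise non-adjacent sets, each with at most $|Y|/p$ vertices of $Y$.*

*Proof.* Root a tree decomposition with bags of size at most $K$. While possible, take a lowest node whose subtree contains more than $|Y|/p$ undeleted vertices of $Y$, add its bag to $S$, and delete all vertices of that subtree. This happens fewer than $p$ times. Each component of $F-S$ then has at most $|Y|/p$ vertices of $Y$. Merge components while this bound can be kept. In the end any two of the sets together exceed the bound, so there are at most $2p$ sets. ∎

### 2.3 Rerouting disjoint paths

For disjoint vertex sets $Y,Y'$, a *$Y$–$Y'$ path* is a path from $Y$ to $Y'$ with no inner vertex in $Y\cup Y'$. We use the augmenting form of Menger's theorem.

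**Lemma 5** (Perfect [15]). *If a family of $p$ disjoint $Y$–$Y'$ paths does not have maximum size, then there are $p+1$ disjoint $Y$–$Y'$ paths whose ends include all ends of the given paths.*

In a graph with a set of *terminals*, the *element-connectivity* of two terminals is the largest number of paths between them that share no edge and no non-terminal.

**Lemma 6** (Chekuri and Korula [5]). *For every edge between two non-terminals, either deleting it or contracting it preserves the element-connectivity of all pairs of terminals.*

### 2.4 Janson's inequality

**Lemma 7** (see [10, Theorem 2.14]). *Select elements of a finite set independently at random. Given subsets $S_e$, let $\xi_e$ indicate that all of $S_e$ is selected. Put $\mu=\sum_e\mathbb E\xi_e$ and $\bar\Delta=\sum\mathbb E\xi_e\xi_f$, where the second sum is over ordered pairs with $S_e\cap S_f\neq\emptyset$, including $e=f$. Then $\Pr(\sum_e\xi_e=0)\le\exp(-\mu^2/(2\bar\Delta))$.*

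## 3 Embedding a cut-matching game

For a large constant $C$, put
$$w(t)=\big\lfloor k\,2^{-C(1+\log t)^3}\big\rfloor .$$
The *tapered game* builds a multigraph $H$ on $[w(1)]$, initially with no edges. In round $t$ the cut player names disjoint sets $A,B\subseteq[w(t)]$ of equal size, and the matching player adds a perfect matching between them. In this section we prove the following.

**Theorem 8.** *If $G$ has treewidth at least $k$, the matching player can ensure that $H$ has a 2-model $\phi$ in $G$. Moreover, there are distinct vertices $x_u\in V(\phi(u))$, $u\in V(H)$, that form a well-linked set in $G$.*

### 3.1 Disjoint subgraphs of large treewidth

Chekuri and Chuzhoy [2] find disjoint subgraphs of large treewidth at a polylogarithmic loss. We need a constant loss. The idea of minimising the total boundary of a clustering is theirs.

**Lemma 9.** *There is a constant $C_0$ such that, for every integer $K\geq 1$, every graph $G$ of treewidth at least $C_0K$ has two disjoint subgraphs of treewidth at least $K$. Consequently, for $h\ge2$, treewidth $h^{O(1)}K$ gives $h$ such subgraphs.*

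*Proof.* The second statement follows by iterating the first. Call a graph *wide* if its treewidth is at least $K$, and suppose that $G$ has no two disjoint wide subgraphs. Let $X$ be a smallest set such that $G-X$ is not wide. Then $n:=|X|>(C_0-1)K$.

For $F\subseteq E(G)$, let $\partial F$ consist of the vertices of $V(F)$ that lie in $X$ or are incident with an edge outside $F$. A partition of $E(G)$ is *admissible* if $|\partial F|\le n/3$ for every part $F$. Its *cost* is $\sum_F|\partial F|$.

**An admissible partition with $O(1)$ parts.** Split $X$ into sets $X_1,\dots,X_{100}$ of size at most $n/50$. Take a tree decomposition of $G-X$ with bags of size at most $K$ on a subcubic tree. For a tree edge $tt'$, let $V_{tt'}$ be the set of vertices that appear only in bags on the side of $t'$.

Call $(t,t')$ *heavy* if $G[V_{tt'}\cup X_i]$ is wide for at least two indices $i$. If $(t,t')$ and $(t',t)$ were both heavy, we could choose different indices for them and get two disjoint wide subgraphs. So some node $t$ has no heavy pair $(t,t')$.

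The vertices of $G-X$ outside the bag of $t$ form at most three pairwise non-adjacent sets $V_{tt'}$. Call $i$ *exceptional* if $G[V_{tt'}\cup X_i]$ is wide for one of them. At most three indices are exceptional. For every other index $i$ and every neighbour $t'$ of $t$, apply Lemma 4 to $G[V_{tt'}\cup X_i]$ with $Y=X_i$ and $p=10$. Let $S$ be the union of the resulting separators, the bag of $t$, and the exceptional sets $X_i$. For large $C_0$,
$$|S|\le3001K+3n/50\le n/10.$$

Classify the vertices outside $X\cup S$ by the set $V_{tt'}$ containing them and by their part in each application of Lemma 4. There are $O(1)$ classes, and they are pairwise non-adjacent. Each class has at most $n/10$ neighbours in $X\setminus S$. So the edges incident with a class form a part with boundary at most $n/5$. Every remaining edge lies inside one of the sets $S\cup X_i\cup X_j$, which have size at most $n/3$. This gives the required partition.

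**An optimal partition.** Choose an admissible partition of minimum cost and, subject to that, with fewest parts. Its cost is $O(n)$. The boundary sizes of any two parts sum to more than $n/3$, since otherwise we could merge them. Hence the number of parts is at most a constant $q$ that does not depend on $C_0$.

Let $Y$ be the set of vertices incident with at least two parts. At most one component of $G-Y$ is wide, and its edges lie in a single part $F$. Deleting $X\cap V(F)\subseteq\partial F$ as well leaves no wide subgraph. Therefore $|Y|\ge2n/3$, and some two parts $F_1,F_2$ share at least $n/q^2$ vertices. Their union $F$ satisfies
$$|\partial F|\le|\partial F_1|+|\partial F_2|-n/q^2\le 2n/3 .$$

Suppose that the graph $(V(F),F)$ is wide. Then $G-V(F)$ is not wide. Neither is $G[V(F)\setminus\partial F]$, as it avoids $X$. No edge joins these two graphs, so $G-\partial F$ is not wide. This contradicts the choice of $X$.

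We can thus apply Lemma 4 to $(V(F),F)$ and the set $\partial F$, with $p=4$. This splits $F$ into at most eight parts, with the edges inside the separator added to any one of them. Each has boundary at most $n/6+4K\le n/3$, and their total boundary is at most $|\partial F|+32K$. For large $C_0$ we have $32K<n/q^2$, so the cost decreases, a contradiction. ∎

### 3.2 Tight sets

Fix a bramble of order at least $K$ in a graph $F$. For $|X|<K$, let $\beta(X)$ be the vertex set of the unique component of $F-X$ that contains an element of the bramble. Note that $\beta(N(\beta(X)))=\beta(X)$.

Call $X$ *tight* if it is the only set $Y$ with $|Y|\le|X|$ and $\beta(Y)\subseteq\beta(X)$. The empty set is tight. Pushing separators towards a bramble in this way is familiar from proofs of the grid theorem [7, 13].

**Lemma 10.** *Let $X$ be tight with $2|X|+2\le K$, let $D=\beta(X)$, and let $v\in D$.*

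1. *$X$ is well-linked in $F[X\cup D]-v$.*
2. *There is a tight set $X'$ with $|X'|=|X|+1$ and $\beta(X')\subseteq D\setminus\{v\}$, such that $F[X\cup D]-\beta(X')$ contains $|X|+1$ disjoint paths from $X\cup\{v\}$ to $X'$.*

*Proof.* (1) Otherwise, by Menger's theorem, some $A,B\subseteq X$ of equal size are separated in $F[X\cup D]-v$ by a set $S$ with $|S|<|A|$. The set $D'=\beta(X\cup S\cup\{v\})\subsetneq D$ cannot have neighbours in both $A\setminus S$ and $B\setminus S$. By symmetry assume that $N(D')\subseteq(X\setminus A)\cup S\cup\{v\}$. Then $|N(D')|\le|X|$, contradicting tightness.

(2) Among the sets $X'$ with $|X'|\le|X|+1$ and $\beta(X')\subseteq\beta(X\cup\{v\})$, choose one with $\beta(X')$ minimal and $X'=N(\beta(X'))$. It is tight, and $|X'|=|X|+1$ because $X$ is tight.

If the paths do not exist, a set $S$ with $|S|\le|X|$ separates $X\cup\{v\}$ from $X'$ in $F[X\cup D]-\beta(X')$. The component of $F-S$ containing $\beta(X')$ then avoids $X\cup\{v\}$. So $\beta(S)\subsetneq D$, again contradicting tightness. ∎

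**Lemma 11.** *Let $W$ be well-linked in $G$, but in no graph $G-v$ with $v\notin W$. For every bramble of order at least $K$ in $G$ and every $S$ with $4|S|+2\le K$, the set $\beta(S)$ is the unique component of $G-S$ with more than $|S|$ vertices of $W$.*

*Proof.* By well-linkedness there is at most one such component. Suppose that $|\beta(S)\cap W|\le|S|$. Adding $\beta(S)\cap W$ to $S$ gives a set $X$ with $2|X|+2\le K$ and $\beta(X)\cap W=\emptyset$. Choose such a set with $|X|$ minimum and then with $D=\beta(X)$ minimal. It is tight. Pick $v\in D$.

Consider disjoint paths directed from $A$ to $B$, where $A,B\subseteq W$. Take all their subpaths with ends in $X$ and non-empty interior in $D$. Let $A'$ and $B'$ be the sets of first and last vertices of these subpaths. By Lemma 10(1), we can replace the subpaths by disjoint paths from $A'$ to $B'$ in $G[X\cup D]-v$ that meet $X$ only in their ends. After discarding cycles, we have $|A|$ disjoint paths from $A$ to $B$ that avoid $v$. So $W$ is well-linked in $G-v$, a contradiction. ∎

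### 3.3 Trees of well-linked sets

The next structure is a rooted variant of the tree-of-sets systems of [4].

**Lemma 12.** *There is an integer $C$ with the following property. Let $h\ge2$ and $w\geq1$, and let $W$ be well-linked in $G$ with $|W|\ge h^Cw$. Then there are disjoint subgraphs $B_1,\dots,B_h$, a tree on $\{0,\dots,h\}$ in which $0$ is a leaf, and a* bundle *of $w$ paths for each tree edge, such that:*

- *the bundle of $ij$ runs from $B_i$ to $B_j$, or from $W$ to $B_j$ if $i=0$;*
- *all these paths are disjoint, and they meet $B_1\cup\dots\cup B_h$ only in the ends required to lie there;*
- *for each $i\in[h]$, the path ends in $B_i$ form a well-linked set in $B_i$.*

*Proof.* Delete vertices until $G$ satisfies the hypothesis of Lemma 11. Put $a=2h^3w$, $\kappa=h^2a$ and $K=4h\kappa+2$. By Lemmas 3 and 9, there are disjoint subgraphs $G_1,\dots,G_h$, each with a bramble of order at least $K$. Attach a new pendant vertex to each vertex of $W$. Let $X_0$ be the set of new vertices, and put $D_0=\emptyset$.

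For $i\in[h]$ we maintain a tight set $X_i$ of $G_i$, initially empty, and write $D_i=\beta(X_i)$, computed in $G_i$. We will always have $|X_i|\le h\kappa$. The *outside* is the graph obtained by deleting all the sets $D_i$.

To *advance* at $v\in D_i$ is to replace $X_i$ by the set from Lemma 10(2). The paths in that lemma prolong any disjoint paths that end in $X_i\cup\{v\}$ and otherwise lie in the outside. In particular, advancing never decreases the maximum number of disjoint outside paths between two of the sets $X_0,\dots,X_h$.

**Linking two groups.** Let $(I,J)$ be a partition of $[h]$ into non-empty sets, or let $I=\{0\}$ and $J=[h]$. We claim that, by increasing each $|X_i|$ by at most $\kappa$, we can obtain $a$ disjoint outside paths from $X_i$ to $X_j$ for some $i\in I$ and $j\in J$.

Put $Y_I=\bigcup_{i\in I}(X_i\cup D_i)$, and define $Y_J$ in the same way. No set $S$ with $|S|<\kappa$ separates $Y_I$ from $Y_J$. To see this, we may assume that $S\cap X_0=\emptyset$. For each $i\in[h]$, some element of the bramble of $G_i$ avoids $S\cup X_i$. It lies in $D_i$, and also in the component of $G-S$ specified by Lemma 11. That component therefore meets $W$ and all of $D_1,\dots,D_h$.

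Given $p<\kappa$ disjoint $Y_I$–$Y_J$ paths in the outside, Lemma 5 yields $p+1$ disjoint $Y_I$–$Y_J$ paths. They lie in the outside, except possibly for the two new ends. Advance at each new end that lies in some $D_i$, prolong the paths, and pass to subpaths if necessary. After $\kappa$ repetitions we have $\kappa$ outside paths, and the claim follows by the pigeonhole principle.

Apply the claim at most $h-1$ times, until the pairs $i,j\in[h]$ joined by $a$ disjoint outside paths form a connected graph. Then apply it once with $I=\{0\}$. Delete all of $X_0$ except $a/2$ vertices that start disjoint outside paths to one set $X_j$.

**Making the bundles disjoint.** Add terminals $t_0,\dots,t_h$ to the outside, with $t_i$ adjacent to all of $X_i$. Apply Lemma 6 until no two non-terminals are adjacent. The non-terminals now represent disjoint connected subgraphs of the outside.

Across each partition of $[h]$ into two non-empty sets, some two terminals have element-connectivity at least $a$. At most $a/2$ of the corresponding paths visit $t_0$. So at least $a/2$ non-terminals have neighbours on both sides, and some pair across the partition has at least $a/(2h^2)=hw$ common neighbours. Likewise, $t_0$ has at least $hw$ common neighbours with some $t_j$.

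Hence there is a tree on $\{0,\dots,h\}$, with $0$ as a leaf, such that $t_i$ and $t_j$ have at least $hw$ common neighbours for each of its $h$ edges $ij$. Choose $w$ of these for each edge, all distinct. In each corresponding connected subgraph take a path from $X_i$ to $X_j$, and then remove the vertices of $X_0$. Let $B_i$ be the subgraph of $G_i$ induced by $D_i$ and the ends in $X_i$ of the bundles at $i$. These ends are well-linked in $B_i$ by Lemma 10(1). ∎

### 3.4 Wires and stations

A *$(w,R)$-system* in $(G,W)$ consists of the following.

- Connected subgraphs $T_1,\dots,T_w$, the *wires*. Each contains a *root* in $W$, and the roots are distinct.
- Disjoint subgraphs $S_1,\dots,S_R$, the *stations*. Each $S_t$ has distinct vertices $x_{t,1},\dots,x_{t,w}$ that are well-linked in $S_t$, with $x_{t,u}\in V(T_u)$.
- A subgraph disjoint from all wires and stations, the *outlet*. It has its own well-linked set of $w$ vertices $y_1,\dots,y_w$, where $y_u$ has a neighbour in $T_u$.

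We also require that no vertex lies in more than two of $T_1,\dots,T_w,S_1,\dots,S_R$.

**Lemma 13.** *Let $j\ge0$. If $W$ is well-linked in $G$ and $|W|\ge2^{C(j+1)^2}w$, then $(G,W)$ has a $(w,2^j)$-system.*

*Proof.* We use induction on $j$. Apply Lemma 12 with $h=2^j+1$ and bundles of size $2^{Cj^2}w$.

Suppose that the tree is a path, say $0,1,\dots,h$. This is always so when $j=0$. Keep $w$ paths of each bundle and link them inside $B_1,\dots,B_{h-1}$. We get $w$ disjoint paths from $W$ to $B_h$. These paths without their last vertices are the wires, $B_1,\dots,B_{h-1}$ are the stations, and $B_h$ is the outlet.

Otherwise, root the tree at $0$ and let $i$ be the first node with two children $i',i''$. By induction, each of $B_{i'}$ and $B_{i''}$ has a $(w,2^{j-1})$-system whose roots are ends of the bundle from $B_i$. In each of these two bundles, keep the $w$ paths that end at roots.

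As in the first case, build $w$ disjoint paths from $W$ to $B_i$. Inside $B_i$, link their ends to the kept paths of $ii'$ by one family of disjoint paths, and to those of $ii''$ by a second family. This joins each of the $w$ paths to one wire of each smaller system, and we take these unions as wires. A vertex of $B_i$ lies in at most two wires and in no station. Keep all $2^j$ stations and one of the two outlets. ∎

*Proof of Theorem 8.* Take $C$ from Lemma 12 and a well-linked set of size $k$. Put $w_j=\lfloor k2^{-C(j+1)^3}\rfloor$, so that $w_{-1}=k$ and $w_{j-1}\ge2^{C(j+1)^2}w_j$.

Find a $(w_0,1)$-system in $G$. For $j=1,2,\dots$, as long as $w_j\geq1$, find a $(w_j,2^j)$-system in the previous outlet. Attach each new wire, with root $y_u$, to the previous wire $T_u$. Number the combined wires so that the first $w_j$ of them reach the $j$-th system, and number the stations consecutively. Then station $t$ contains a vertex $x_{t,u}$ for every $u\le w(t)$.

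Start with $\phi(u)=T_u$, and let $x_u$ be the root of $T_u$. In round $t$, take disjoint paths in $S_t$ from $\{x_{t,u}:u\in A\}$ to $\{x_{t,u}:u\in B\}$, and answer with the matching that they define. Add the path starting at $x_{t,u}$ to $\phi(u)$. A vertex of a station lies in at most one wire and at most one added path, so $\phi$ is a 2-model. ∎

## 4 A strategy for the cut player

We now act as the cut player. A vertex of $H$ is *fresh* if it has not been played yet. We ignore the restriction to $[w(t)]$ at first and verify it at the end of the section.

### 4.1 Expansion at a given scale

The next proof uses the entropy potential of Khandekar, Khot, Orecchia and Vishnoi [11]. We shift it so that the number of rounds depends only on the scale $m$.

**Lemma 14.** *Let $U$ be a set of $u$ vertices and let $1\le m\le u/2$. In at most $32\ln(4m)$ rounds played on $U$, we can ensure that every partition of $U$ into parts of size at most $m$ is crossed by more than $u/48$ of the edges added in these rounds.*

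*Proof.* Maintain a $U\times U$ matrix $P$, initially the identity. Whenever $y$ and $z$ are matched, replace both of their columns by the average of the two. Every column sums to $1$. Put $\tau=1/(4m)$ and
$$\psi(p)=\tau\ln\tau-(p+\tau)\ln(p+\tau),\qquad\Phi=\sum_{x,y}\psi(P_{xy}).$$
The function $\psi$ is concave, with $\psi(0)=0$, $\psi(1)\ge-1$ and $\psi'(0)=\ln(4m)-1$. So $\Phi$ starts at $-u$ or above and never exceeds $u(\ln(4m)-1)$. It suffices to show that, given a partition violating the conclusion, we can increase $\Phi$ by $u/32$ in one round.

Let $o(y)$ be the sum of $P_{xy}$ over all $x$ outside the part of $y$. An edge inside a part leaves $\sum_yo(y)$ unchanged, and a crossing edge increases it by at most $1$. Hence $\sum_yo(y)\le u/48$.

The parts have size at most $u/2$, so they can be divided into two groups with at least $u/4$ vertices each. Play $\lceil u/4\rceil$ vertices from each group.

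Suppose that $y$ is matched to $z$, and put $a=P_{xy}+\tau$ and $b=P_{xz}+\tau$. By Pinsker's inequality, these two entries increase $\Phi$ by
$$a\ln a+b\ln b-(a+b)\ln\frac{a+b}2\ \ge\ \frac{(a-b)^2}{2(a+b)}\ \ge\ \max\Big\{0,\frac{a-3b}2\Big\}.$$
Summing over the at most $m$ vertices $x$ in the part of $y$ gives at least $\frac12\big(\frac12-o(y)-3o(z)\big)$. The total increase is thus at least $\frac12\big(\frac u8-\frac{3u}{48}\big)=\frac u{32}$. ∎

Ball growing, as in [14], turns this into paths over whose ends we have some control.

**Lemma 15.** *Let $U$, $u$ and $m$ be as in Lemma 14. With $O(\log2m)$ rounds and a set $U'$ of $u$ fresh vertices, we can perform the following step $\Omega(u/\log^32m)$ times, and at least once.*

*We are offered more than $m$ vertices of $U$ that were not chosen before. We choose any two of them and obtain a path between them in $H$. Its interior lies in $U'$ and avoids the earlier paths.*

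*Proof.* Match $U$ to $U'$, and apply Lemma 14 to $U'$. The resulting multigraph $H'$ on $U'$ has maximum degree at most $R=32\ln(4m)$. Put $\gamma=1/(96R)$, and choose an integer $\ell=O(\log^22m)$ with $(1+\gamma)^\ell>m$.

We claim that if $|Z|\le\gamma u$, then some ball of radius $\ell$ in $H'-Z$ has more than $m$ vertices. Suppose not. In every non-empty induced subgraph of $H'-Z$, some ball $B$ of radius less than $\ell$ then has at most $\gamma|B|$ neighbours outside it. So at most $|B|/96$ edges of that subgraph leave $B$. Remove such balls one after another. Together with the singletons of $Z$, they form a partition into parts of size at most $m$ that is crossed by at most $u/96+R|Z|\le u/48$ edges. This contradicts Lemma 14.

Let $Z$ be the set of vertices of $U'$ used by paths so far. While $|Z|\le\gamma u$, take a ball from the claim and offer the partners in $U$ of its vertices. Join the chosen pair through the ball. Each step adds at most $2\ell+1$ vertices to $Z$, so there are more than $\gamma u/(2\ell+1)$ steps. ∎

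### 4.2 Building pieces

**Lemma 16.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $k$ be large, let $N=\lfloor\varepsilon_0k\rfloor$, and let $M=2^L\le k^{1/10}$ with $L\geq 0$ an integer. In the tapered game we can do the following, in this order.*

1. *Build a matching of $N$* base edges*, each with a left and a right end, and a family of disjoint connected sets called* pieces*, such that:*
   - *each piece contains exactly $M$ ends of base edges, all left or all right;*
   - *the bipartite multigraph $\Gamma$ that the base edges form on the pieces has at least $N/2$ edges, no parallel edges and no 4-cycle;*
   - *for each $0\le s\le L$, each piece contains $M/2^s$ disjoint connected sets, its* $s$-pieces*, each with exactly $2^s$ ends of base edges.*
2. *Choose any graph $J$ with at most $k^{0.995}$ vertices and edges, whose vertices are pieces or fresh single vertices. Enlarge these sets by fresh vertices, keeping them disjoint and connected, so that sets adjacent in $J$ are adjacent in $H$.*

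*Proof.* Stage $0$ is a single round that creates the base edges. Each end is a $0$-piece and is its own *representative*.

**Stage $s$, for $1\le s\le L$.** There are at most $4N2^{-s}$ of the $(s-1)$-pieces. We merge them in pairs, one pair at a time, by adding a path between their representatives.

During this stage, the multigraph formed by the base edges on the current sets has maximum degree at most $2^s$. So at most $2^{4s}$ sets on the same side lie within distance $4$ of a given set, counting the set itself. Put $m=2^{4s+1}$. Among any $m+1$ unmerged sets, two are on the same side and at distance at least $6$. Merging them creates no cycle of length $2$ or $4$.

While more than $N4^{-s}$ sets are unmerged, apply Lemma 15 to their representatives, always choosing such a pair. The lemma applies because $N4^{-s}\ge2m$ for large $k$. Each application merges an $\Omega(s^{-3})$ fraction of the unmerged sets, so $O(s^4)$ applications suffice.

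Discard the sets that remain unmerged. This loses at most $N2^{-s-1}$ base edges, hence at most $N/2$ over all stages. In one more round, attach a fresh representative to each merged set. The resulting sets are the $s$-pieces. The $L$-pieces satisfy (1).

**Stage $L+1$.** In one round, attach a fresh vertex to the representative of each piece in $J$. Now every vertex $v$ of $J$ has a new vertex of $H$. In $O(\log k)$ rounds, grow from it a tree with $\max\{1,\deg_J v\}$ vertices, by repeatedly matching tree vertices to fresh ones. Assign distinct vertices of this tree to the edges at $v$. Each edge of $J$ thus gets its own pair of vertices.

Let $U$ be the union of the pairs that are not yet joined, and apply Lemma 15 with $m=|U|/2$. Every offered set contains a whole pair, which we choose. After $O(\log^4k)$ applications all pairs are joined. Add the interior of each path to the set at one of its ends. This gives (2).

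**The moves are legal.** Stage $s\le L$ takes $O((s+1)^5)$ rounds and uses $O((s+1)^42^{-s}N)$ fresh vertices. None of these is played after some round $t_s=O((s+1)^6)$. The last stage uses $O(k^{0.995}\log^4k)$ fresh vertices and ends by some round $t_{L+1}=O(\log^6k)$.

Reserve intervals of $[w(1)]$ for the stages, giving smaller numbers to later stages. The numbers used in stage $s\le L$ are at most
$$O\big((s+1)^42^{-s}\varepsilon_0k\big)+O\big(k^{0.995}\log^4k\big).$$
On the other hand, $w(t_s)\ge\lfloor k2^{-O(\log^3(s+2))}\rfloor$. Moreover $w(t_s)\ge k^{1-o(1)}$ for all $s\le L+1$. So for small $\varepsilon_0$ and large $k$, every stage $s$ takes its fresh vertices from $[w(t_s)]$. ∎

## 5 Brambles of high order and prescribed congestion

In this section we prove the first part of Theorem 1. For bounded $k$ a single vertex is a suitable bramble, so let $k$ be large. Let $G$ have treewidth at least $k$. We play the strategy of Lemma 16 against the matching player of Theorem 8, and $\phi$ denotes the resulting 2-model.

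Fix a large constant $\lambda$, and then a constant $C_1$ that is large in terms of $\lambda$. Given an integer $1\le r\le N/C_1$, put $g=\lfloor\sqrt{N/(C_1r)}\rfloor$. Then
$$C_1g^2r\le N\le4C_1g^2r\qquad\text{and}\qquad gr=\Omega(\sqrt{kr}).$$

**Proposition 17.** *$G$ contains a bramble of order at least $gr/40$. Its congestion is at most $2^r$ if $g>k^{1/10}$, and at most $2^{C_2r}$ in all cases, where $C_2\geq1$ is a constant.*

This implies the first part of Theorem 1. Take
$$r=\max\big\{1,\ \min\{\lfloor(\log c)/C_2\rfloor,\lfloor N/C_1\rfloor\}\big\}.$$
Then $r=\Omega(\min\{k,\log c\})$, so the order is as claimed. If $r=1$, then $g>k^{1/10}$ and the congestion is at most $2$. Otherwise it is at most $2^{C_2r}\le c$.

### 5.1 Random labels

A *label* is a pair $(i,b)\in[g]\times[r]$, and $i$ is its *colour*. Suppose that the pieces of a subgraph $\Gamma'\subseteq\Gamma$ are labelled. An ordered pair of colours $(i,j)$, possibly equal, is *good* if the following holds for all $A,B\subseteq[r]$ of size at least $r/2$: some edge of $\Gamma'$ joins a left piece labelled in $\{i\}\times A$ to a right piece labelled in $\{j\}\times B$. Otherwise the pair is *bad*.

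**Claim 18.** *Let $M\le g$ and let $\Gamma'$ have at least $N/4096$ edges. If the labels are uniform and independent, each pair is bad with probability at most $2^{-2\lambda r}/10$.*

*Proof.* Fix $A$ and $B$. Select the left pieces labelled in $\{i\}\times A$ and the right pieces labelled in $\{j\}\times B$. Pieces are selected independently, with probabilities between $1/(2g)$ and $1/g$.

Apply Lemma 7 to the edges of $\Gamma'$. We have $\mu\ge N/(2^{14}g^2)\ge C_1r/2^{14}$. Since $\Gamma'$ is simple with maximum degree at most $M$, we also have $\bar\Delta\le(1+2M/g)\mu\le3\mu$. A union bound over $A$ and $B$ bounds the probability by $4^re^{-\mu/6}$, which is small enough for large $C_1$. ∎

### 5.2 Many colours

Suppose that $g>k^{1/10}$. Let $M$ be the power of two in $(k^{1/20}/2,\,k^{1/20}]$, and let $n=gr$ be the number of labels. When $r$ is small, a random labelling can leave a constant fraction of the pairs bad. We repair these pairs in steps, using a separate part of $\Gamma$ in each step.

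For $j\ge0$ put
$$d_j=2^{\lambda r}(40/39)^{j/2},\qquad q_j=\lceil d_j^{1/4}\rceil,$$
and let $\ell$ be the least index with $d_\ell>k^{1/100}$. We take $\lambda$ so large that, for all $r\ge1$ and $j\ge0$,
$$\sum_{i\ge0}\frac1{q_i}\le\frac1{32},\qquad\sum_{i\ge0}\frac r{d_i}\le\frac18,\qquad256\,q_j^3\,r\le\lfloor d_j\rfloor.\tag{1}$$

**Splitting $\Gamma$.** For $q=32,q_0,\dots,q_{\ell-1}$ in turn, we extract disjoint subgraphs $\Gamma^*,\Gamma^0,\dots,\Gamma^{\ell-1}$ of $\Gamma$. Each has at most $2N/(Mq)$ pieces on either side and at least $N/(4q^2)$ edges.

To do so, divide each side of the remaining graph into $q$ classes of size at most $2N/(Mq)$, and extract the two opposite classes that span the most edges. This removes at most $4N/q$ edges from the remaining graph. By (1), at least $N/4$ edges remain throughout, which gives the stated bound.

**Demands.** By Claim 18, we can label $\Gamma^*$ so that at most $g^2/(10d_0^2)$ pairs are bad. For each bad pair $(i,i')$ with $i<i'$ and each $b\in[r]$, create a *demand* from $(i,b)$ to $(i',b)$. The demands form an oriented simple graph on the labels.

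We maintain that the set $\mathcal D_j$ of demands still open before step $j$ satisfies
$$|\mathcal D_j|\le\frac{n^2}{10d_j^2}.\tag{2}$$
This holds for $j=0$. Now fix $j<\ell$, and write $q=q_j$ and $D=\lfloor d_j\rfloor$.

First, discard every colour that has a label in more than $n/(20d_j)$ open demands, and drop all demands at that colour. By (2), this discards at most $4n/d_j$ colours. By (1), at most $g/2$ colours are discarded over all steps. Let $\mathcal D$ be the set of remaining open demands.

**Switches.** Let $s$ be least with $2^s\ge16qD$. Then $2^s\le32qD\le M$. The left pieces of $\Gamma^j$ contain at most $2N/(q2^s)$ of the $s$-pieces. Those incident with fewer than $D$ edges of $\Gamma^j$ account for at most $N/(8q^2)$ edges. Hence the number of the others is at least
$$\frac N{8q^22^s}\ge\frac N{256q^3D}\ge\frac{Nr}{D^2}\ge\frac{n^2}{D^2}.$$

Choose $Q=\lfloor n^2/(10D(D-1))\rfloor\geq1$ of them as *switches*. For each switch, list $D$ right pieces of $\Gamma^j$ joined to it by base edges. Since $\Gamma$ has no parallel edges and no 4-cycle, the pieces in a list are distinct and two lists share at most one piece. Each piece is in at most $M$ lists.

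Label the right pieces of $\Gamma^j$ uniformly and independently. A *candidate* for a demand $(x,y)\in\mathcal D$ is a triple $(\sigma,P,P')$, where $P$ and $P'$ are in the list of the switch $\sigma$ and have labels $x$ and $y$. A candidate is *clean* if no other candidate has the same demand or the same switch.

**Claim 19.** *Some labelling has at least $|\mathcal D|/40$ clean candidates.*

*Proof.* The expected number of candidates for a given demand is
$$\mu=QD(D-1)/n^2\in[\tfrac1{20},\tfrac1{10}].$$
Condition on $(\sigma,P,P')$ being a candidate for $(x,y)$. No other list contains both $P$ and $P'$. So the conflicting candidates are of four kinds, with the following bounds on their expected numbers.

- Same demand, using neither $P$ nor $P'$: at most $\mu\le\frac1{10}$.
- Same demand, using one of $P,P'$: at most $2MD/n\le\frac1{10}$, because $MD\le k^{0.06}$ and $n>k^{0.1}$.
- Same switch, using neither $P$ nor $P'$: at most $D^2|\mathcal D|/n^2\le\frac1{10}$, by (2).
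- Same switch, using one of $P,P'$: at most $2D/(20d_j)\le\frac1{10}$, by the bound on the number of demands at a label.

The candidate is therefore clean with probability at least $\frac12$. The expected number of clean candidates is at least $|\mathcal D|\mu/2\ge|\mathcal D|/40$. ∎

Fix such a labelling. For each clean candidate, with demand $(x,y)$, assign its switch to $x$ and close the demand. This gives (2) for $j+1$. After the last step,
$$|\mathcal D_\ell|\le n^2/d_\ell^2\le kr/d_\ell^2\le k/d_\ell\le k^{0.99}.$$

**Connecting equal labels.** Fix a graph $E_r$ on $[r]$ with at most $100r$ edges, in which any two disjoint sets of size at least $r/5$ are adjacent. Choosing $100r$ random pairs gives such a graph, because $3^r(1-\frac1{25})^{100r}<1$. Deleting fewer than $r/10$ vertices from $E_r$ leaves a component with more than $r/2$ vertices. Otherwise, the components could be divided into two groups with at least $r/5$ vertices each.

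Let $J$ consist of the labelled pieces and a fresh vertex $z_x$ for each label $x$, with the following edges:

- from $z_x$ to every piece labelled $x$;
- $z_xz_y$ for every $(x,y)\in\mathcal D_\ell$;
- $z_{(i,b)}z_{(i,b')}$ for every colour $i$ and every edge $bb'$ of $E_r$.

There are at most $2N/M\le4k^{0.95}$ pieces, and $gr\le k^{0.9}$. So Lemma 16(2) applies to $J$.

Let $Z_x$ be the union of the enlarged set of $z_x$, the enlarged pieces labelled $x$, and the switches assigned to $x$. The sets $Z_x$ are disjoint and connected in $H$. For every demand $(x,y)$ between surviving colours, $Z_x$ is adjacent to $Z_y$.

**The bramble.** For every surviving colour $i$ and every connected vertex set $A$ of $E_r$ with $|A|>r/2$, take the connected subgraph
$$B_{i,A}=\phi\Big(\bigcup_{b\in A}Z_{(i,b)}\Big).$$
Consider $B_{i,A}$ and $B_{i',A'}$ with $i\le i'$, and pick $b\in A\cap A'$. If $i=i'$, the two subgraphs intersect. If $i<i'$ and $(i,i')$ is good, they touch by the definition of a good pair. Otherwise they touch because of the demand from $(i,b)$ to $(i',b)$. So these subgraphs form a bramble.

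A vertex of $G$ lies in $\phi(Z_x)$ for at most two labels $x$, and each label is used by at most $2^{r-1}$ elements. The congestion is thus at most $2^r$.

For each of the at least $g/2$ surviving colours $i$, a hitting set $X$ must meet at least $r/10$ of the subgraphs $\phi(Z_{(i,b)})$. Hence $2|X|\ge gr/20$. This proves Proposition 17 when $g>k^{1/10}$.

### 5.3 Few colours

Suppose that $g\le k^{1/10}$, so that $r\ge k^{0.7}\ge g$. Let $M$ be the power of two in $(g/2,g]$. By Claim 18, we can label $\Gamma$ so that all $g^2$ pairs are good. There are at most $2N/M\le16C_1gr$ pieces. So at least $g/2$ colours have at most $32C_1r$ pieces each, and we keep only these colours.

Call a connected subgraph of $G$ *$i$-full* if it contains $\phi(P)$ for all but at most $r/2$ of the pieces $P$ of colour $i$. For at least $r/2$ values of $b$, such a subgraph contains $\phi(P)$ for every piece labelled $(i,b)$. Since all pairs are good, any two full subgraphs touch, whether their colours are equal or not. It remains to choose few of them that are hard to hit.

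**Claim 20.** *For every kept colour $i$ there is a family of $2^{O(r)}$ $i$-full subgraphs with the following property. If $|X|\le rM/16$ and $X$ meets $\phi(P)$ for at most $r/8$ pieces $P$ of colour $i$, then some member of the family avoids $X$.*

*Proof.* Let $P_1,\dots,P_p$ be the pieces of colour $i$. We have $p=O(r)$, and $p>r/2$ because $(i,i)$ is good. Each piece has at least $M$ vertices $u$, and the vertices $x_u$ of Theorem 8 are well-linked. So for any disjoint $I_1,I_2\subseteq[p]$ of size at least $r/8$, we can fix a family $\mathcal L(I_1,I_2)$ of $\lceil rM/8\rceil$ disjoint paths from $\bigcup_{a\in I_1}\phi(P_a)$ to $\bigcup_{a\in I_2}\phi(P_a)$.

Consider the following experiment. Choose $I\subseteq[p]$ uniformly at random, and give up if $|I|<p-r/8$. Start with the graph $\bigcup_{a\in I}\phi(P_a)$.

As long as no component is $i$-full, every component misses more than $3r/8$ of the indices in $I$. We can therefore divide the components into two groups whose index sets $I_1,I_2\subseteq I$ have size at least $r/8$: take a single component with at least $r/8$ indices if there is one, and otherwise collect components until $r/8$ is reached. Add a uniformly random path of $\mathcal L(I_1,I_2)$. This reduces the number of components. After at most $p$ steps there is an $i$-full component, which we output.

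Let $X$ be as in the claim. With probability $2^{-p}$, the set $I$ consists exactly of the indices $a$ for which $\phi(P_a)$ avoids $X$. Given the past, each added path avoids $X$ with probability at least $\frac12$. So with probability at least $4^{-p}$ all these events occur, and then the output avoids $X$.

These events depend on $X$ only through which of the subgraphs $\phi(P_a)$ and which of the fixed paths it meets. There are at most $\nu=p+3^p\lceil rM/8\rceil$ such objects, and hence at most $2^\nu$ patterns. Repeat the experiment $4^p\nu$ times independently. The probability that some pattern fails every time is at most $2^\nu e^{-\nu}<1$. Finally, $4^p\nu=2^{O(r)}$. ∎

The union of these families is a bramble. Its size, and hence its congestion, is at most $g2^{O(r)}=2^{O(r)}$.

Let $|X|\le gr/32$, so that $|X|\le rM/16$. Since $\phi$ is a 2-model, $X$ meets $\phi(P)$ for at most $gr/16$ pieces $P$. For some kept colour it meets at most $r/8$ of them, and by Claim 20 it misses an element of the bramble. The order thus exceeds $gr/32$. This completes the proof of Proposition 17. ∎

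## 6 Optimality and the size of brambles

The converse bounds follow the argument of Grohe and Marx [8]: elements of a bramble of high order are large, so a random set hits them. We allow the random set to miss a few elements, which makes the bound tight for small congestion as well.

**Lemma 21.** *If an $n$-vertex graph of maximum degree at most $3$ has a bramble of order $q\ge1$ and size $s$, then $q^2\le8n\ln(2s/q)$.*

*Proof.* The closed neighbourhood of any element is a hitting set, so every element has at least $q/4$ vertices. Put $p=4\ln(2s/q)/q$, and select each vertex independently with probability $\min\{1,p\}$. The expected number of missed elements is at most $se^{-pq/4}=q/2$. Adding one vertex from each missed element gives a hitting set. Hence $q\le pn+q/2$. ∎

*Proof of the second part of Theorem 1.* Take a cubic expander with $O(k)$ vertices and treewidth at least $k$ (see [6, 8]). Delete vertices until the treewidth is exactly $k$, and call the result $G_k$. A bramble in $G_k$ of order $q$ and congestion at most $c$ has size at most $cq$. Lemma 21 gives $q=O(\sqrt{k\log c})$, and $q\le k+1$ by [18]. ∎

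*Proof of Theorem 2.* Apply Theorem 1 with $c=2^{\lceil q^2/(\varepsilon^2k)\rceil}$ to obtain a bramble of order at least $q$. Remove elements until the order is exactly $q$. At most $cq\le2q\cdot2^{q^2/(\varepsilon^2k)}$ elements remain.

For the converse, Lemma 21 shows that a bramble of order $q$ in $G_k$ has size at least $\frac q2\exp\big(q^2/(8|V(G_k)|)\big)$, and $|V(G_k)|=O(k)$. ∎
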